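\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\defeq}{:=}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[The TV distance between autoregressive distributions]{Estimating the TV distance between autoregressive distributions: from nearly linear to quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the total variation distance between two arbitrary distributions on $[q]^n$ that can be sampled one symbol at a time.
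For every fixed additive error $\eps$, we estimate it from $O(qn\log^2 n)$ sampled symbols.
Once $\eps$ is below a constant multiple of $1/\log(qn)$, we show that $\widetilde\Omega(qn^2/\eps^2)$ queries are necessary, which matches the known upper bound up to logarithmic factors.
This answers a question of Price, Tian, Xun, and Zhu.
\end{abstract}

\maketitle

\section{Introduction}

The total variation (TV) distance measures how well the best test can tell two distributions apart.
For product distributions on $[q]^n$ its complexity is now well understood.
Computing it exactly is \#P-hard \cite{BGM25}, it has a polynomial-time approximation scheme \cite{FGJW23}, and Anand, Benford, and Guo \cite{ABG26} brought the running time down to $O(qn/\eps^2)$.
Polynomial-time schemes are also known for other explicit families, such as mixtures of products \cite{BCFM26}.

The algorithm of \cite{ABG26} goes through the coordinates in order, and at each step it uses only the two laws of the next coordinate.
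Every distribution $P$ on $[q]^n$ has such an \emph{autoregressive} description: $P(x)=\prod_{i}P_{x_{<i}}(x_i)$, where $P_v$ is the law of the symbol after the prefix $v$.
Language models are the main example, and often one can only sample from them.
Does the cost stay linear in $n$ in this generality?

Formally, a \emph{symbol query} names a prefix $v$ and one of the distributions $P,Q$, and returns an independent sample from $P_v$ or $Q_v$.
On prefixes of probability zero these laws are arbitrary.
(If the oracle reports an error there, substitute the symbol $1$.)
A \emph{completion query} is stronger: it returns the whole remainder of the string at unit cost.
Samples cannot certify that the distance is zero, so the error has to be additive.

This problem was studied in \cite{KMP25,BCP24,Ada25}, and the best bounds are due to Price, Tian, Xun, and Zhu \cite{PTXZ26}.
They showed that $O\bigl(\frac{qn^2}{\eps^2}\log^2\frac1\eps\bigr)$ symbol queries suffice and that $\Omega\bigl(\frac{qn}{\eps^2\log q}\bigr)$ are necessary.
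They asked whether there is a subquadratic algorithm or a superlinear lower bound.
We prove both, in different ranges of $\eps$.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be arbitrary distributions on $[q]^n$ with $n\ge2$, and let $0<\eps,\delta\le 1/2$.
There is a randomised algorithm whose output $Z$ satisfies $\Pr\bigl[|Z-\dTV(P,Q)|\le\eps\bigr]\ge1-\delta$, and which makes at most
\[
  qn\log^2 n\cdot\exp\Bigl(O\bigl(\eps^{-2}\log^2\tfrac1\eps\bigr)\Bigr)\cdot\log\tfrac1\delta
\]
symbol queries.
For the squared Hellinger distance $1-\sum_x\sqrt{P(x)Q(x)}$, the same holds with the exponential factor replaced by $\eps^{-O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:lb}
There is a constant $c>0$ with the following property.
Let $n\ge1/c$, let $q\ge2$ be even, and suppose that $\eps\le c/\log(qn)$ and $\log(q/\eps)\le n^{1/4}$.
Let $U$ be uniform on $[q]^n$.
Any algorithm that, for every $P$, estimates $\dTV(P,U)$ within $\eps$ with probability at least $2/3$ makes at least
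\[
  \frac{c\,qn^2}{\eps^2\log^3(qn/\eps)}
\]
queries in the worst case, even if completion queries are allowed.
\end{theorem}

For odd $q$, the problem with two distributions inherits this bound by leaving one symbol unused.
Theorem~\ref{thm:lb} shows that the algorithm of \cite{PTXZ26} is optimal in $n$, $q$ and $\eps$ simultaneously, up to logarithmic factors, throughout the stated range.
For small fixed $\eps$, Theorem~\ref{thm:main} shows that their lower bound is the tight one instead.
Thus, over a fixed alphabet, $n^{1+o(1)}$ queries suffice for $\eps=(\log n)^{-0.49}$, while $n^{2-o(1)}$ are needed for $\eps=c/\log(qn)$.
We do not locate the transition between these two values.
Some exponential dependence in Theorem~\ref{thm:main} is unavoidable: taking $q=2$ and $n=\lfloor e^{c/\eps}/2\rfloor$ in Theorem~\ref{thm:lb} shows that a bound $n^{1.99}F(\eps)$ forces $F(\eps)=e^{\Omega(1/\eps)}$.

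In Section~\ref{sec:further} we deduce nearly tight bounds for two more oracles, namely the noisy probability oracle of \cite{PTXZ26} and the interval oracle of Canonne, Ron, and Servedio \cite{CRS15}.

The earlier algorithms estimate the probabilities of individual strings, and Adar \cite{Ada25} proved that this step needs $\Omega(n^2)$ queries.
Our algorithm avoids it.
We sample from models that interpolate between $P$ and $Q$ at every symbol, measure only quantities that are of second order in $P_v-Q_v$, and extrapolate.
These quantities are versions of the classical Hellinger integrals and Hellinger process \cite{JS03}.
We measure them by a multiscale allocation of samples, similar to the one used for equivalence testing in \cite{AFL24}.
Approximating a non-smooth functional by polynomials is also a standard idea in statistics \cite{LNS99}.

The lower bound starts from a tree with small random biases, as in \cite{Ada25}.
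The new difficulty is that the algorithm may inspect and compare many strings of its own choice.
We hide the answer in a residue of the log-likelihood ratio, and bound the information that reaches the root by a Fourier-analytic contraction.
This is in the spirit of non-reconstruction arguments on trees \cite{EKPS00}.

\section{The algorithm}

For a prefix $v$, a symbol $a$, and $t\in[0,1/2]$, let
\[
  M_v\defeq\frac{P_v+Q_v}{2},\qquad
  h(v,a)\defeq\frac{P_v(a)-Q_v(a)}{P_v(a)+Q_v(a)},\qquad
  M_v^t\defeq\frac{1+t}{2}P_v+\frac{1-t}{2}Q_v .
\]
We only consider symbols with $M_v(a)>0$.
Note that $M^t_v(a)=(1+th(v,a))M_v(a)$.
Let $M$ and $M^t$ be the distributions on $[q]^n$ with these next-symbol laws.
Each can be sampled with $n$ queries.

For a string $x$, write $h_i\defeq h(x_{<i},x_i)$ and $\lambda_i\defeq\sum_aM_{x_{<i}}(a)h(x_{<i},a)^2$.
Under $M$, given the first $i-1$ symbols, $h_i$ has mean $0$ and variance $\lambda_i$.
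Define
\[
  D\defeq-\frac12\sum_{i=1}^n\log(1-h_i^2),\qquad
  \Lambda\defeq\sum_{i=1}^n\lambda_i,\qquad
  Y\defeq\sum_{i=1}^n\artanh h_i .
\]
We have $P(x)=M(x)\prod_i(1+h_i)$ and $Q(x)=M(x)\prod_i(1-h_i)$.
If $D<\infty$, then $P=Me^{-D+Y}$ and $Q=Me^{-D-Y}$.
If $D=\infty$, then $\min\{P,Q\}=0$, and we interpret every expression with a factor $e^{-D}$ as zero.
Hence
\begin{equation}\label{eq:rep}
  1-\dTV(P,Q)=\Ex_M\bigl[e^{-D}e^{-|Y|}\bigr],\qquad
  \sum_x\sqrt{P(x)Q(x)}=\Ex_M\bigl[e^{-D}\bigr].
\end{equation}
The sums $D$ and $\Lambda$ have terms of order $h^2$ near zero, and will turn out to be cheap to estimate.
The sum $Y$ has terms of order $h$, and we never estimate it.

Fix $B\ge1$, and let $\chi(u)\defeq\min\{1,(B+1-u)_+\}$, where $(u)_+\defeq\max\{u,0\}$.
Define a measure $\nu$ on $\mathbb R$, and its Laplace transform, by
\[
  \int f\,d\nu\defeq\Ex_M\bigl[\chi(D+\Lambda)e^{-D}f(Y)\bigr],\qquad
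  \varphi(t)\defeq\int e^{ty}\,d\nu(y).
\]
The cutoff $\chi$ removes little mass and gives $\nu$ Gaussian tails.

\begin{lemma}\label{lem:cutoff}
Both $1-\dTV(P,Q)-\int e^{-|y|}d\nu$ and $\sum_x\sqrt{P(x)Q(x)}-\varphi(0)$ lie in $[0,e^{-B/4}]$.
Moreover, $\varphi(\pm1)\le1$, and $\varphi(z)\le e^{4Bz^2}$ for all real $z$ with $|z|\ge1$.
\end{lemma}

Because of these tails, the integral that we want is nearly determined by $\varphi$ on $[0,1/2]$.

\begin{lemma}\label{lem:extrapolate}
There are an integer $m=O(B/\eps^2)$ and explicit reals $c_0,\dots,c_{m-1}$, depending only on $B$ and $\eps$, such that
\[
  \Bigl|\int e^{-|y|}\,d\nu-\sum_{j=0}^{m-1}c_j\,\varphi\Bigl(\frac{j}{2m}\Bigr)\Bigr|\le\frac\eps4
  \qquad\text{and}\qquad
  \sum_{j=0}^{m-1}|c_j|\le\Bigl(\frac{48e}{\eps}\Bigr)^m .
\]
\end{lemma}

To estimate $\varphi(t)$ for $t\in[0,1/2]$, change the measure from $M$ to $M^t$.
Since $M^t(x)=M(x)\prod_i(1+th_i)$, this gives
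\begin{equation}\label{eq:tilt}
  \varphi(t)=\Ex_{M^t}\Bigl[\chi\Bigl(\Lambda+\sum_i\kappa_0(h_i)\Bigr)\exp\Bigl(-\sum_i\kappa_t(h_i)\Bigr)\Bigr],
\end{equation}
where
\[
  \kappa_t(h)\defeq\log(1+th)-\frac{1+t}2\log(1+h)-\frac{1-t}2\log(1-h).
\]
The first-order term has cancelled: $\kappa_t(0)=0$ and $\kappa_t'(h)=\frac{(1-t^2)h}{(1+th)(1-h^2)}$.
In particular $\kappa_t\ge0$.

Let $h_*\in(0,1)$ satisfy $\kappa_0(h_*)=B+1$, and let $\bar\kappa_t(h)$ be the value of $\kappa_t$ at the point of $[-h_*,h_*]$ nearest to $h$.
Then \eqref{eq:tilt} remains true with $\bar\kappa$ in place of $\kappa$, because both integrands vanish if some $|h_i|>h_*$.
Call a Lipschitz function $\kappa$ on $[-1,1]$ \emph{$A$-quadratic} if $\kappa(0)=0$ and $|\kappa'(h)|\le A|h|$ almost everywhere.
The functions $\bar\kappa_t$ and $h\mapsto h^2$ are $A$-quadratic with $A=2e^{2B+2}$.

Finally, each pair $(v,a)$ provides a \emph{coin}, that is, a $\pm1$ variable with mean $h(v,a)$.
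To flip it, choose a fair sign, and sample from $P_v$ if the sign is $+1$ and from $Q_v$ otherwise.
Repeat until the sample is $a$, and return the last sign.
A flip takes $1/M_v(a)$ queries in expectation.

\begin{lemma}\label{lem:coins}
Let $\kappa$ be $A$-quadratic and $0<\gamma\le1/4$.
Given $N$ coins with means $h_1,\dots,h_N$, there is a procedure $\textsc{Sum}(\kappa)$ with
\[
  \Ex\Bigl|\textsc{Sum}(\kappa)-\sum_i\kappa(h_i)\Bigr|=O(A\gamma)\Bigl(1+\sum_ih_i^2\Bigr).
\]
The number of flips of each coin is drawn in advance, independently of the means, and has expectation $O(\gamma^{-4}\log^2(N/\gamma))$.
\end{lemma}

Algorithm~\ref{alg:main} combines \eqref{eq:tilt} with this procedure.

\begin{algorithm}[htbp]
\caption{The estimator for $\varphi(t)$, with accuracy parameter $\gamma\le 1/4$}\label{alg:main}
\begin{algorithmic}[1]
\State Draw $X\sim M^t$, and let $k\gets\lceil\gamma^{-2}\rceil$.
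\State For each $i\in[n]$, draw $a_{i1},\dots,a_{ik}$ independently from $M_{X_{<i}}$.
\State Using the $n$ coins $(X_{<i},X_i)$, let $\widehat D\gets\textsc{Sum}(\bar\kappa_0)$ and $\widehat K\gets\textsc{Sum}(\bar\kappa_t)$.
\State Using the $nk$ coins $(X_{<i},a_{ij})$, let $\widehat\Lambda\gets\frac1k\textsc{Sum}(h\mapsto h^2)$.
\State \Return $G\defeq\chi(\widehat D+\widehat\Lambda)\exp\bigl(-(\widehat K)_+\bigr)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:estimator}
For $t\in[0,1/2]$, Algorithm~\ref{alg:main} returns $G\in[0,1]$ with $|\Ex G-\varphi(t)|=O(e^{3B}\gamma)$.
It makes $O(qn\gamma^{-6}\log^2(n/\gamma))$ queries in expectation.
\end{lemma}

These lemmas imply the first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $B\defeq4\log(4/\eps)$.
For each $j<m$, let $\widehat\varphi_j$ be the average of $\lceil\gamma^{-2}\rceil$ runs of Algorithm~\ref{alg:main} with $t=j/(2m)$, and output $1-\sum_jc_j\widehat\varphi_j$.
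By Lemma~\ref{lem:estimator}, $\Ex|\widehat\varphi_j-\varphi(j/2m)|=O(e^{3B}\gamma)$.
Choose $\gamma$ to be a small constant multiple of $\eps e^{-3B}(\eps/48e)^m$.
Then $\sum_j|c_j|\,|\widehat\varphi_j-\varphi(j/2m)|$ has expectation at most $\eps/20$, so it is at most $\eps/2$ with probability at least $0.9$.
In that case the total error is at most $\eps$, by Lemmas~\ref{lem:cutoff} and~\ref{lem:extrapolate}.

The expected number of queries is $O(mqn\gamma^{-8}\log^2(n/\gamma))$, and $\log(1/\gamma)=O(\eps^{-2}\log^2(1/\eps))$.
Aborting at ten times this bound leaves success probability at least $0.8$.
The median of $O(\log(1/\delta))$ repetitions has the required guarantee.

For the Hellinger distance only $\varphi(0)$ is needed, so $\gamma=\Theta(\eps e^{-3B})=\eps^{O(1)}$ suffices.
\end{proof}

\section{The analysis}

We prove the four lemmas in order.
The tail bound uses a standard self-normalised martingale inequality \cite{BT08}, whose short proof is included.

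\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
Since $(1-h^2)^{1/4}\le1-h^2/4$, the conditional expectation of $(1-h_i^2)^{1/4}$ under $M$ is at most $e^{-\lambda_i/4}$.
Thus $\Ex_Me^{-D/2+\Lambda/4}\le1$.
If $D+\Lambda>B$, then $e^{-D}\le e^{-B/4}e^{-D/2+\Lambda/4}$.
It follows that $\Ex_M[(1-\chi(D+\Lambda))e^{-D}]\le e^{-B/4}$, and \eqref{eq:rep} gives the first claim.
Also $\varphi(1)\le\sum_xP(x)=1$ and $\varphi(-1)\le\sum_xQ(x)=1$.

For all real $u$ we have $e^{u-u^2/2}\le1+u+u^2/2$.
Indeed, the logarithm of the right side minus that of the left side vanishes at $0$, and its derivative $u\frac{2+u+u^2}{2+2u+u^2}$ has the sign of $u$.
So the conditional expectation of $e^{zh_i-z^2h_i^2/2}$ is at most $e^{z^2\lambda_i/2}$, and
\[
  \Ex_M\exp\Bigl(z\sum_ih_i-\frac{z^2}2\Bigl(\sum_ih_i^2+\Lambda\Bigr)\Bigr)\le1 .
\]
Comparing power series gives $\sum_ih_i^2\le2D$ and $|Y-\sum_ih_i|\le D$.
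The cutoff vanishes unless $D+\Lambda\le B+1$.
Therefore $\varphi(z)\le e^{(B+1)(z^2+|z|)}$, which is at most $e^{4Bz^2}$ for $|z|\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extrapolate}]
Let $\omega\defeq12/\eps$ and $m\defeq\lceil100B\omega^2\rceil$.
In the identity
\[
  e^{-|y|}=\frac1\pi\int_{\mathbb R}\frac{\cos(uy)}{1+u^2}\,du,
\]
restrict the integral to $|u|\le\omega$ and keep the Taylor terms of the cosine of degree less than $m$.
The result is a polynomial $f$ whose $k$th coefficient has absolute value at most $\omega^k/k!$, and
\[
  \bigl|f(y)-e^{-|y|}\bigr|\le\frac1\omega+\frac{(\omega|y|)^m}{m!}\qquad\text{for all }y\in\mathbb R .
\]
Put $\tilde y\defeq2m(e^{y/2m}-1)$, and define the $c_j$ by $f(\tilde y)=\sum_{j<m}c_je^{jy/2m}$.
Then
\[
  \sum_j|c_j|\le\sum_{k<m}\frac{(4m\omega)^k}{k!}\le(4e\omega)^m .
\]

We have $|\tilde y|\le|y|e^{|y|/2m}$, and hence $(\omega|\tilde y|)^m/m!\le2^{-m}e^{3\omega|y|}$.
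We also have $|\tilde y-y|\le y^2e^{|y|/2}/(4m)\le2e^{|y|}/m$.
As $e^{-|y|}$ is $1$-Lipschitz and $\nu$ has mass at most $1$, Lemma~\ref{lem:cutoff} yields
\[
  \int\bigl|f(\tilde y)-e^{-|y|}\bigr|\,d\nu
  \le\frac1\omega+2^{1-m}e^{36B\omega^2}+\frac4m\le\frac3\omega=\frac\eps4 .\qedhere
\]
\end{proof}

A coin of bias $2^{-j}$ takes about $4^j$ flips to measure, but contributes only about $4^{-j}$ to the sum.
It is therefore enough to examine roughly a $4^{-j}$ fraction of the coins at that precision.

\begin{proof}[Proof of Lemma~\ref{lem:coins}]
Let $J\defeq\lceil\log_4(N/\gamma)\rceil$, and let $[h]_j$ be the point of $[-2^{-j},2^{-j}]$ nearest to $h$.
For $0\le j<J$, put $g_j(h)\defeq\kappa([h]_j)-\kappa([h]_{j+1})$.
This function vanishes for $|h|\le2^{-j-1}$, is bounded in absolute value by $A4^{-j}$, and is $A2^{-j}$-Lipschitz.
Moreover $|\kappa(h)-\sum_jg_j(h)|\le A4^{-J}\le A\gamma/N$.

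Select each pair $(i,j)$ independently with probability $\rho_j\defeq\min\{1,4^{-j}\gamma^{-2}\}$.
For a selected pair, flip coin $i$ a further $O(4^j\gamma^{-2}\log(N/\gamma))$ times.
By Hoeffding's inequality, the average $\widehat h_{ij}$ is within $\gamma2^{-j}$ of $h_i$ except with probability $\gamma/N$.
Return the sum of $g_j(\widehat h_{ij})/\rho_j$ over the selected pairs.
The expected number of flips is as claimed.

Let $I_{ij}$ be the indicator of $|h_i|>2^{-j-2}$, and let $V\defeq\sum_ih_i^2$.
Then $\sum_{i,j}4^{-j}I_{ij}\le22V$.
If $I_{ij}=0$ and $\widehat h_{ij}$ is accurate, then $g_j(\widehat h_{ij})=g_j(h_i)=0$.
Hence, for a selected pair,
\[
  \Ex\bigl|g_j(\widehat h_{ij})-g_j(h_i)\bigr|\le A4^{-j}\bigl(\gamma I_{ij}+2\gamma/N\bigr).
\]
So replacing every $\widehat h_{ij}$ by $h_i$ changes the output by $O(A\gamma)(1+V)$ in expected absolute value.
After this replacement, the output has mean $\sum_{i,j}g_j(h_i)$ and variance
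\[
  \sum_{i,j}g_j(h_i)^2\bigl(\rho_j^{-1}-1\bigr)\le A^2\gamma^2\sum_{i,j}4^{-j}I_{ij}\le22A^2\gamma^2V .
\]
Adding the three errors proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimator}]
Condition on $X$, and let $W\defeq\Lambda+\sum_i\bar\kappa_0(h_i)$ and $K\defeq\sum_i\bar\kappa_t(h_i)$.
As $\bar\kappa_0(h)\ge h^2/2$, we have $\sum_ih_i^2\le2W$.
The quantity $\frac1k\sum_{i,j}h(X_{<i},a_{ij})^2$ has mean $\Lambda$ and variance at most $\gamma^2\Lambda$.
Lemma~\ref{lem:coins} therefore gives
\[
  \Ex|\widehat D+\widehat\Lambda-W|+\Ex|\widehat K-K|=O(A\gamma)(1+W).
\]
If $W\le2B+2$, then $\Ex|G-\chi(W)e^{-K}|=O(AB\gamma)$, because $\chi(u)e^{-(u')_+}$ is $1$-Lipschitz in each argument.
If $W>2B+2$, then $\chi(W)=0$, and $G\neq0$ requires $|\widehat D+\widehat\Lambda-W|\ge W/2$.
By Markov's inequality this has probability $O(A\gamma)$.
Averaging over $X$ and using \eqref{eq:tilt} bounds the bias by $O(AB\gamma)=O(e^{3B}\gamma)$.

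There are $O(n\gamma^{-2})$ coins $(v,a)$, and in each of them $a$ is drawn from $M_v^t$ or $M_v$.
Since $\sum_aM^t_v(a)/M_v(a)\le2q$, a flip costs at most $2q$ queries on average over $a$.
The query bound now follows from Lemma~\ref{lem:coins}.
\end{proof}

\section{The quadratic lower bound}\label{sec:lb}

We turn to Theorem~\ref{thm:lb}; the notation of the previous two sections is no longer in use.
Let $C$ be a large constant, and take $c$ small in terms of $C$.
Set
\[
  N\defeq\Bigl\lceil\frac n2\Bigr\rceil-1,\qquad
  r\defeq C\log\frac{qn}\eps,\qquad
  \theta\defeq\frac1{\sqrt N},\qquad
  T_0\defeq\Bigl\lfloor\frac{qN^2}{100r}\Bigr\rfloor,\qquad
  \delta\defeq\Bigl(\frac\eps{qn}\Bigr)^4 .
\]
Let $d$ be the largest odd integer at most $\sqrt{N/r}$, and let $\zeta\defeq\theta d/10$.
By assumption $r=O(n^{1/4})$.
Thus $r\le\sqrt N$, and we may assume that $d$ exceeds any given constant.

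We first construct a \emph{gadget}, which is a distribution on $[q]^{N+1}$ that hides a bit $\beta\in\{0,1\}$.
Identify $[q]$ with $[q/2]\times\{\pm1\}$.
View the strings of length at most $N$ as the nodes of a tree, whose leaves are the strings of length $N$.
For every internal node $v$ and every $\ell\in[q/2]$, choose an independent uniform sign $\xi_{v,\ell}$, and set
\[
  P_v(\ell,s)\defeq\frac{1+\theta s\,\xi_{v,\ell}}q .
\]
The edge $(\ell,s)$ out of $v$ has \emph{weight} $s\,\xi_{v,\ell}$.
Let $S(x)$ be the total weight of the path to a leaf $x$.
The likelihood ratio of $x$ against the uniform distribution is
\[
  R(x)=e^{\alpha(S(x)-s_0)},\qquad\text{where }\alpha\defeq\artanh\theta\text{ and }s_0\defeq-\frac{N\log(1-\theta^2)}{2\alpha}.
\]
Here $\theta\le\alpha\le1.05\theta$ and $0\le s_0\le\sqrt N$.
Let $s_*$ be an integer nearest to $s_0$, and put $z_1\defeq-s_*$ and $z_0\defeq-s_*+(d-1)/2$.
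The \emph{label} of $x$ is $S(x)+z_\beta\in\Z_d$.
The leaf is \emph{marked} if its label is within cyclic distance $d/10$ of $0$.
The last symbol has law $P_x(\ell,s)\defeq(1+\zeta s)/q$ if $x$ is marked, and is uniform otherwise.

A bias in the last symbol increases the distance only where $R$ is close to $1$.
Such leaves are marked for one value of $\beta$ and not for the other.

\begin{lemma}\label{lem:gap}
The TV distance between the gadget and the uniform distribution is $\tau+\beta\Delta$, where $\tau$ and $\Delta$ do not depend on the signs, and $\Delta=\Omega(1/r)$.
\end{lemma}

We let each completion query also return the label of the leaf through which the completed string passes.
This can only help the algorithm.
A \emph{record} is a list of queries to the gadget together with their answers.
Let $L(\beta)$ be the probability of these answers to these queries given $\beta$, averaged over the signs.
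Call the record \emph{balanced} if $e^{-\delta}\le L(1)/L(0)\le e^\delta$.

\begin{lemma}\label{lem:hide}
Fix the signs, the bit, and any adaptive querying strategy.
With probability at least $1-\delta$, the record of the first $j$ queries is balanced for every $j\le T_0$.
\end{lemma}

The theorem follows by placing many independent gadgets side by side.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\eta\defeq2\eps/\Delta$.
Then $2\eps\le\eta\le1/4$, by Lemma~\ref{lem:gap} and the choice of $c$.
Let the first $\lfloor n/2\rfloor$ symbols of $P$ be uniform.
After each such prefix $u$, attach a gadget with fresh signs and bit $\beta_u$.
Under the priors $\mathcal P_+$ and $\mathcal P_-$, the bits are independent with means $\frac12+\eta$ and $\frac12-\eta$ respectively.

By Lemma~\ref{lem:gap}, $\dTV(P,U)=\tau+\bar\beta\Delta$, where $\bar\beta$ is the average bit.
There are far more than $\eta^{-2}$ gadgets, so by Chebyshev's inequality $\bar\beta$ is within $\eta/4$ of its mean with probability at least $0.99$.
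In that case the distance is at least $\tau+\Delta/2+3\eps/2$ under $\mathcal P_+$, and at most $\tau+\Delta/2-3\eps/2$ under $\mathcal P_-$.
The transcripts of a correct algorithm under the two priors must therefore be at TV distance more than $0.3$.

Suppose that the algorithm makes at most $T\defeq c_1T_0/\eta^2$ queries, for a small constant $c_1$.
It can extend short prefixes uniformly by itself, so we may assume that each query goes to one gadget.
Fix its internal randomness.
As soon as a gadget has answered $T_0$ queries, we \emph{open} it by adding its bit to the transcript.
At most $J\defeq c_1/\eta^2$ gadgets are opened.

The probability of a transcript is a product over the gadgets.
In the likelihood ratio of $\mathcal P_+$ to $\mathcal P_-$, an opened gadget contributes $\bigl(\frac{1+2\eta}{1-2\eta}\bigr)^{2\beta_u-1}$, and $\log\frac{1+2\eta}{1-2\eta}\le5\eta$.
An unopened gadget with a balanced record contributes a factor in $[e^{-\delta},e^\delta]$, and one that is never queried contributes $1$.

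Now work under $\mathcal P_+$.
Apply Lemma~\ref{lem:hide} to each gadget when it is first queried.
Except with probability $T\delta\le n^{-2}$, every record stays balanced up to the opening of its gadget, or to the end if it is never opened.
Let $W$ be the sum of $2\beta_u-1$ over the gadgets whose records are balanced when they are opened.
Just before such an opening, the posterior log-odds of $\beta_u$ are at most $5\eta+\delta$ in absolute value.
So each term of $W$ has conditional mean at most $3\eta$ in absolute value, and $\Ex|W|\le3\eta J+\sqrt J$.
Thus $\Ex[5\eta|W|]\le15c_1+5\sqrt{c_1}$.

If $c_1$ is small, then with probability at least $0.9$ the log-likelihood ratio is at most $5\eta|W|+T\delta\le0.1$ in absolute value.
The two transcripts are then at TV distance at most $0.2$, and this persists after averaging over the internal randomness.
Hence a correct algorithm needs more than $T=\Omega(qn^2/(\eps^2r^3))$ queries.
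\end{proof}

It remains to prove the two lemmas.
The first is an instance of the one-step increment formula in \cite{ABG26}.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
For a uniformly random leaf, $S$ is a sum of $N$ independent fair signs, whatever the $\xi_{v,\ell}$ are.
The average of $|R(1+\zeta)-1|$ and $|R(1-\zeta)-1|$ is $\max\{|R-1|,\zeta R\}$.
So the distance equals
\[
  \frac12\Ex|R-1|+\Ex\bigl[g\cdot\mathbf 1_{\mathrm{marked}}\bigr],\qquad\text{where }g\defeq\frac R2\bigl(\zeta-|1-1/R|\bigr)_+ .
\]
Let $\tau$ be the first term.
If $g>0$, then $|\log R|\le2\zeta$, and so $|S-s_*|\le d/5+1/2$.
When $\beta=0$, every marked leaf has $|S-s_*|\ge2d/5-1/2$, and the second term vanishes.

When $\beta=1$, every leaf with $|S-s_*|\le d/100$ is marked.
Such a leaf has $|\log R|\le\zeta/5$, and hence $g\ge\zeta/8$.
Since $s_*=O(\sqrt N)$, Stirling's formula shows that these leaves have probability $\Omega(d/\sqrt N)$.
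Therefore $\Delta=\Omega(d^2/N)=\Omega(1/r)$.
\end{proof}

For Lemma~\ref{lem:hide} we need to measure how far a function on $\Z_d$ is from constant.
The measure should be subadditive when branches of the tree meet, and should contract across an unknown sign.
For a nonnegative $f\not\equiv0$ on $\Z_d$, write $f(z)=\sum_k\widehat f(k)e^{2\pi ikz/d}$, and define
\[
  \|f\|\defeq\sum_{k\in\Z_d}|\widehat f(k)|,\qquad
  b(f)\defeq1-\frac{\widehat f(0)}{\|f\|},\qquad
  \Phi(f)\defeq\log\bigl(1+b(f)\bigr)\in[0,1].
\]

\begin{lemma}\label{lem:contract}
Let $f,g$ be nonnegative functions on $\Z_d$, let $\xi$ be a random integer, and suppose that $F(z)\defeq\Ex[f(z+\xi)g(z-\xi)]$ is not identically zero.
Then $\Phi(F)\le\Phi(f)+\Phi(g)$.
If $\xi\in\{\pm1\}$ takes each value with probability at least $1/10$, then
\[
  \Phi(F)\le\Bigl(1-\frac1{480d^2}\Bigr)\bigl(\Phi(f)+\Phi(g)\bigr).
\]
\end{lemma}

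\begin{proof}
Normalise so that $\|f\|=\|g\|=1$.
Write $b\defeq b(f)$, $b'\defeq b(g)$, $w\defeq\widehat f(0)=1-b$, and $w'\defeq\widehat g(0)=1-b'$.
By symmetry assume $b\ge b'$.
Put $y\defeq b+b'+bb'\le3b$, so that $\Phi(f)+\Phi(g)=\log(1+y)$.
With $\psi(k)\defeq\Ex e^{2\pi ik\xi/d}$, we have
\[
  \widehat F(j)=\sum_{k+l=j}\widehat f(k)\,\widehat g(l)\,\psi(k-l).
\]
Thus $\widehat F(0)\ge ww'-bb'=1-b-b'$.
Using $|\psi|\le1$ in the terms with $l\ne0$ gives
\[
  \|F\|\le1-w'E,\qquad\text{where }E\defeq\sum_k|\widehat f(k)|\bigl(1-|\psi(k)|\bigr)\in[0,1].
\]
So $1-b(F)$ is at least $1-b-b'$, and is also at least $(1-b-b')(1+w'E)$.
(Both statements are trivial if $b+b'>1$.)
Consequently
\begin{equation}\label{eq:two}
  b(F)\le y-bb'\qquad\text{and}\qquad b(F)\le y-(w')^2wE .
\end{equation}
The first claim follows.

Now suppose that $\xi\in\{\pm1\}$ and $p\defeq\Pr[\xi=1]\in[0.1,0.9]$.
Let $\langle k\rangle$ be the distance from $2k$ to $d\Z$.
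Since $|\psi(k)|^2=1-4p(1-p)\sin^2(\pi\langle k\rangle/d)$, we get $1-|\psi(k)|\ge0.7\langle k\rangle^2/d^2$.
As $d$ is odd, $\langle k\rangle\ge1$ for $k\ne0$, and each positive value is taken at most twice.
As $f\ge0$, we have $|\widehat f(k)|\le w$.
So the nonzero frequencies with $\langle k\rangle\le b/(4w)$ carry at most half of the total mass $b$ of the nonzero frequencies.
Therefore
\[
  w\sum_k|\widehat f(k)|\langle k\rangle^2\ge b\max\Bigl\{w,\frac{b^2}{32w}\Bigr\}\ge\frac b7,
\]
where the last step uses $b>6/7$ when $w<1/7$.
This gives $wE\ge b/(10d^2)$.

Apply the first bound in \eqref{eq:two} if $b'\ge1/2$, and the second otherwise.
In both cases $b(F)\le y-b/(40d^2)\le y-y/(120d^2)$.
By concavity of the logarithm, and since $\log(1+y)\le y\le3$,
\[
  \Phi(F)\le\log(1+y)-\frac{y}{120d^2(1+y)}\le\Bigl(1-\frac1{480d^2}\Bigr)\log(1+y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
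A completion draws one symbol at each internal node that it visits.
We claim that, with probability at least $1-\delta$, the first $T_0$ queries have the following two properties.
\begin{enumerate}
\item[(i)] For every leaf, at most $10T_0$ symbols in total are drawn at its proper ancestors.
\item[(ii)] For every internal node $v$, every $\ell$, and every $j\le qN/r$, the numbers of occurrences of $(\ell,+1)$ and $(\ell,-1)$ among the first $j$ symbols drawn at $v$ differ by at most $\sqrt N$.
\end{enumerate}

For (i), fix a leaf.
A completion stays on the path to this leaf with probability at most $(1+\theta)/q\le2/3$ per step.
So the number $H$ of symbols that one query draws on the path satisfies $\Ex(5/4)^H\le5/2$, conditionally on the past.
The total exceeds $10T_0$ with probability at most $\bigl(\frac52(\frac45)^{10}\bigr)^{T_0}\le e^{-T_0}$.
A union bound over the leaves gives $q^Ne^{-T_0}\le\delta/2$.

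For (ii), think of each node as holding an independent list of symbols, which is unseen until the node is first visited.
The difference in question is a sum of $j$ independent variables in $\{0,\pm1\}$, each with mean $2\theta\xi_{v,\ell}/q$ and variance at most $2/q$.
Its mean has absolute value at most $2\sqrt N/r\le\sqrt N/2$.
By Bernstein's inequality and $r\le\sqrt N$, it exceeds $\sqrt N$ in absolute value with probability at most
\[
  2\exp\Bigl(-\frac{N/8}{2N/r+\sqrt N/3}\Bigr)\le2e^{-r/20}.
\]
At most $NT_0$ nodes are visited.
A union bound over these nodes, $\ell$, and $j$ gives at most $\delta/2$ when $C$ is large.

Assume (i) and (ii), and consider the record after at most $T_0$ queries.
Call an internal node \emph{light} if at most $qN/r$ symbols have been drawn at it.
By (i), every leaf has at least $0.9N$ light ancestors.

We now compute $L(\beta)$.
A symbol $(\ell,s)$ drawn at an internal node $v$ contributes the factor $(1+\theta s\,\xi_{v,\ell})/q$.
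A label contributes the indicator that it is correct.
Given the label, the last symbol contributes a factor that depends on neither the signs nor $\beta$.
Let $\mu$ be the uniform law of the signs, reweighted by the factors of the first kind only.
Then $\mu$ is a product measure with full support.
By (ii), the odds of a sign at a light node lie between $e^{-2\alpha\sqrt N}$ and $e^{2\alpha\sqrt N}\le9$.
So both values of such a sign have probability at least $1/10$.

For a node $v$ and $z\in\Z_d$, let $F_v(z)$ be the $\mu$-probability of the following event: for every leaf $x$ below $v$ whose label is in the record, that label equals $z$ plus the weight of the path from $v$ to $x$.
Then $L(\beta)$ equals $F_{\mathrm{root}}(z_\beta)$ times a factor independent of $\beta$.
No $F_v$ is identically zero, since the true signs are consistent with the record.
At an internal node, independence gives
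\[
  F_v(z)=\prod_{\ell=1}^{q/2}\Ex_\mu\bigl[F_{v(\ell,+1)}(z+\xi_{v,\ell})\,F_{v(\ell,-1)}(z-\xi_{v,\ell})\bigr].
\]
Apply Lemma~\ref{lem:contract} to each factor, and with $\xi=0$ to the product.
We find that $\Phi(F_v)$ is at most the sum of $\Phi$ over the children of $v$, with an extra factor $1-1/(480d^2)$ if $v$ is light.
At most $T_0$ leaves have a recorded label, and all other leaves have $\Phi=0$.
Since $N/d^2\ge r$, for large $C$ we obtain
\[
  \Phi(F_{\mathrm{root}})\le T_0\Bigl(1-\frac1{480d^2}\Bigr)^{0.9N}\le T_0e^{-r/600}\le\frac\delta{20}.
\]
Hence $b\defeq b(F_{\mathrm{root}})\le\delta/10$.
Every value of $F_{\mathrm{root}}$ is within a factor $1\pm\frac b{1-b}$ of its mean $\widehat F_{\mathrm{root}}(0)$, so the record is balanced.
\end{proof}

\section{Further oracles}\label{sec:further}

A \emph{noisy probability query} with parameter $\sigma$ returns a random probability vector $\widehat p$ with $\Ex\widehat p=P_v$ and $\Ex\sum_a(\widehat p(a)-P_v(a))^2/P_v(a)\le\sigma^2$.
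It was introduced in \cite{PTXZ26} to model nondeterministic inference in language models.
There it is shown that $O\bigl(\frac{n+n^2\sigma^2}{\eps^2}\log^2\frac1\eps\bigr)$ such queries suffice, and that $\Omega(n/\eps^2)$ are needed even for $\sigma=0$.
The quadratic term is necessary as well.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:lb}, and for $0<\sigma^2\le q$, estimating $\dTV(P,U)$ within $\eps$ requires $\Omega\bigl(\frac{n^2\sigma^2}{\eps^2\log^3(qn/\eps)}\bigr)$ noisy probability queries.
\end{corollary}

\begin{proof}
For the empirical distribution of $k$ samples from $P_v$, the expectation above is at most $(q-1)/k$.
So a valid oracle can be simulated with $\lceil q/\sigma^2\rceil\le2q/\sigma^2$ symbol queries per call.
\end{proof}

An \emph{interval query} \cite{CRS15} returns a sample from a distribution on an ordered set, conditioned on a chosen interval.
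On a domain of size $2^{\Theta(n)}$, deciding whether the distance is $0$ or more than $\eps$ takes $\widetilde O(n/\eps^2)$ such queries \cite{AFL24}.
Binary prefixes define intervals, so $\widetilde O(n^2/\eps^2)$ queries estimate the distance \cite{PTXZ26}.
This gap between testing and estimation cannot be closed.

\begin{corollary}
Suppose that $n$ and $2\eps$ satisfy the assumptions of Theorem~\ref{thm:lb} with $q=2$.
On a domain of size $4^{8n}$, estimating the TV distance to the uniform distribution within $\eps$ requires $\Omega\bigl(\frac{n^2}{\eps^2\log^3(n/\eps)}\bigr)$ interval queries.
\end{corollary}

\begin{proof}
Let $P$ on $\{0,1\}^n$ be an instance from Section~\ref{sec:lb}.
All its next-symbol probabilities lie in $[1/3,2/3]$.
Define $P'$ on strings of length $8n$ over the alphabet $\mathsf L<0<1<\mathsf R$, ordered lexicographically, as follows.
Draw $X\sim P$ and extend it by fair bits.
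At each step emit $\mathsf L$ or $\mathsf R$ with probability $1/4$ each, and otherwise emit the next unused bit of $X$.
This construction takes the uniform distribution to the uniform distribution.
Fewer than $n$ bits are emitted with probability at most $e^{-2n}\le\eps$, so the distance to uniform changes by at most $\eps$.
A completion query to $P'$ needs at most one completion query to $P$.

It suffices to simulate an interval query to $P'$ by $O(1)$ completion queries in expectation; median amplification and Markov's inequality then give a worst-case algorithm for $P$.
Let $I$ be an interval with at least two points, and let $w$ be the longest common prefix of its endpoints.
If $I$ meets the subtree of $wa$, then the intersection is a final or an initial segment of that subtree.
Accordingly, let $v_a$ be $wa\mathsf R^{j_a}$ or $wa\mathsf L^{j_a}$, with $j_a$ maximal such that the subtree of $v_a$ contains the segment.
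Either $v_a$ is a complete string, or the segment contains the subtree of $v_a\mathsf R$ or of $v_a\mathsf L$.
Hence $P'(I\mid v_a)\ge1/4$.

Choose one of these symbols $a$ with probability proportional to $4^{-j_a}$.
Draw a next symbol after $w$, and independently a completion $y$ of $v_a$.
Accept $y$ if the symbol is $a$ and $y\in I$, and otherwise start again.
A round accepts a given $y\in I$ with probability proportional to $4^{-j_a}P'_w(a)P'(y\mid v_a)=P'(y\mid w)$, as required.
Since $P'_w(a)\ge1/6$, each round succeeds with probability at least $1/24$.
\end{proof}

\end{document}
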